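\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ClaimN}[2]{\medskip\noindent\textbf{Claim #1. }\textit{#2}\par\smallskip}
\newenvironment{proofN}[1]{\noindent\textit{Proof of #1.}}{\hfill$\square$\par\medskip}
\newcommand{\Case}[1]{\medskip\noindent\textbf{Case #1.}}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Mer}{\operatorname{Mer}}

\begin{document}

\title[Amalgamations of splittings of distance at least three]{An amalgamation of two Heegaard splittings of distance at least three is unstabilized and not topologically minimal}
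\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(\V,\W;F)$ be an amalgamation of two strongly irreducible Heegaard splittings along a closed surface.
We show that $F$ is critical unless its disk complex is contractible.
If both splittings have distance at least three, then $F$ is unstabilized and its disk complex is contractible, whatever the genera and the gluing map.
This proves a conjecture of Qiang E, with the best possible bound on the distance.
\end{abstract}

\maketitle

\section{Introduction and Result}

Every manifold in this paper is compact and orientable.
In \cite{Schultens1993}, Schultens defined the \textit{amalgamation}, which turns Heegaard splittings of two $3$-manifolds into a Heegaard splitting of their union along a closed surface.
A connected sum of unstabilized splittings is unstabilized, by the solution of Gordon's Conjecture \cite{Bachman2008} \cite{QiuScharlemann2009}, but Schultens and Weidmann showed that an amalgamation of unstabilized splittings can be stabilized \cite{SchultensWeidmann2007}.
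One way to prevent this is to make the gluing map complicated \cite{Lackenby2004} \cite{Li2010} \cite{Bachman2013}.
Another is to make the distances of the two splittings large.
In \cite{KobayashiQiu2008}, Kobayashi and Qiu proved that an amalgamation of two splittings of high distance has minimal genus, and so is unstabilized.
Their threshold, like that of the refinement by Yang and Lei \cite{YangLei2009}, grows linearly with the genus.
For the different operation of self-amalgamation, Zou, Du, Guo and Qiu showed that distance three suffices for the result to be unstabilized \cite{ZDGQ2013}.

In \cite{Bachman2010}, Bachman called a surface \textit{topologically minimal} if its disk complex is empty or non-contractible.
Motivated by the theorem of Kobayashi and Qiu, Qiang E conjectured in Section 4 of \cite{E2017} that \textit{the amalgamation of two high distance Heegaard splittings is not topologically minimal}.
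He proved this for distance at least four in the case where each of the two compression bodies adjacent to the gluing surface has exactly one compressing disk.
In the same case he showed that, for distance at least two, the amalgamation is either critical or not topologically minimal.
Earlier, J. Kim had obtained this alternative for weakly reducible, unstabilized splittings of genus three in irreducible manifolds \cite{Kim2014}.

Our result settles the conjecture and extends the alternative to every genus.

\begin{theorem}[Theorem \ref{theorem-main-a}]\label{theorem-main}
Let $(\V,\W;F)$ be an amalgamation of two strongly irreducible Heegaard splittings along a closed, possibly disconnected, surface.
\begin{enumerate}
\item Either the disk complex $\D(F)$ is contractible or $F$ is critical.
\item If both splittings have distance at least three, then $F$ is irreducible, hence unstabilized, and $\D(F)$ is contractible.
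Moreover, up to isotopy, $(\V,\W;F)$ is an amalgamation of two splittings of distance at least three in only one way.
\end{enumerate}
\end{theorem}

No condition is placed on the genera or on the gluing map, and the manifold may have boundary.
The bound three is sharp: the standard splitting of $(\text{closed surface})\times S^1$ is an amalgamation of two splittings of distance two, and it is critical (see \cite{Lee2013} and Section 4 of \cite{E2017}).

The plan of the proof comes from \cite{Kim2014}.
If the weak reduction of $F$ is unique, including the position of the thick levels inside $\V$ and $\W$, then $\D(F)$ is glued from three contractible complexes, and otherwise $F$ is critical.
In \cite{Kim2014} and \cite{E2017}, the compression bodies between $F$ and the thick levels have essentially one disk each.
In general they have infinitely many disk systems, and systems adapted to the two disks of a weak reducing pair need not be disjoint from each other.
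The new ingredient, Lemma \ref{lemma-key}, avoids this difficulty.
We measure curves by their intersection number with a weak reducing pair, and we show that an unexpected pair would force a shortest meridian of an auxiliary compression body to bound disks on both sides of $F$.
The lemma uses the classical technique of waves and handle slides, and it was suggested by Behrstock's inequality for subsurface projections \cite{Behrstock2006}.

\section{Preliminaries}

Curves in surfaces are simple and closed, and $i(\cdot,\cdot)$ denotes the geometric intersection number.
A \textit{multicurve} is a union of disjoint essential curves.

\begin{definition}
A \textit{compression body} $\A$ is either a handlebody, or a connected $3$-manifold obtained from $\Sigma\times I$ by attaching $1$-handles to $\Sigma\times\{1\}$, where $\Sigma$ is a closed surface with no sphere components.
We put $\partial_-\A=\Sigma\times\{0\}$ (empty for a handlebody) and $\partial_+\A=\partial\A-\partial_-\A$.
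We call $\A$ \textit{trivial} if it is a product.
A \textit{meridian} of $\A$ is an essential curve of $\partial_+\A$ which bounds a disk in $\A$, and $\Mer(\A)$ is the set of meridians.
When $\partial_-\A\neq\emptyset$, a \textit{complete system} for $\A$ is a union of disjoint meridians bounding disks which cut $\A$ into $\partial_-\A\times I$.
\end{definition}

A compression body is irreducible and its minus boundary is incompressible.
Hence a compressing disk is determined by its boundary up to isotopy, and disks with disjoint boundaries can be made disjoint.
We will not distinguish a compressing disk in a given compression body from its boundary.

\begin{definition}[Hempel, \cite{Hempel2001}]
Let $\U_1$ and $\U_2$ be non-trivial compression bodies with the same plus boundary $H$, of genus at least two.
Their \textit{distance} $d(\U_1,\U_2)$ is the least $n$ for which there are essential curves $c_0,\dots,c_n$ in $H$ with $c_0\in\Mer(\U_1)$, $c_n\in\Mer(\U_2)$ and $c_{j-1}\cap c_j=\emptyset$ for all $j$.
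The distance of a Heegaard splitting $(\V,\W;F)$ is $d(\V,\W)$.
A \textit{weak reducing pair} is a pair of disjoint, possibly isotopic, curves $x\in\Mer(\V)$ and $y\in\Mer(\W)$.
The splitting is \textit{irreducible} if its distance is at least one, and \textit{strongly irreducible} if its distance is at least two.
\end{definition}

An irreducible splitting of genus at least two is unstabilized.

\begin{definition}[Bachman, \cite{Bachman2010}]
The \textit{disk complex} $\D(F)$ has a vertex for each isotopy class of compressing disks for $F$, and a set of vertices spans a simplex when the disks can be made pairwise disjoint.
We call $F$ \textit{topologically minimal} if $\D(F)$ is empty or non-contractible, and \textit{critical} if $\D(F)$ is connected but not simply connected.
For a compression body $\A$, we write $\D_\A$ for the complex formed in the same way from the disks in $\A$.
\end{definition}

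\begin{theorem}[McCullough, Theorem 5.3 of \cite{McCullough1991}]\label{theorem-mc}
If $\A$ is a non-trivial compression body, then $\D_\A$ is contractible.
\end{theorem}

\begin{theorem}[Bachman, Theorem 2.5 of \cite{Bachman2010}]\label{theorem-critical}
Suppose that the compressing disks for a Heegaard surface $F$ are divided into two classes so that each class contains a weak reducing pair and no weak reducing pair has one disk in each class.
Then $F$ is critical.
\end{theorem}

\begin{theorem}[Bachman, Section 4 of \cite{Bachman2010}]\label{theorem-haken}
Let $(\A,\B;F)$ be an irreducible Heegaard splitting of an irreducible $3$-manifold $N$.
If $\partial N$ is compressible, then $\D(F)$ is contractible.
\end{theorem}

We include a direct proof of Theorem \ref{theorem-haken} in Appendix \ref{appendix}.

\begin{definition}[Schultens, \cite{Schultens1993}]\label{definition-amalgamation}
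Let $M=M_1\cup_S M_2$, where $S$ is a non-empty closed surface, and let $(\V_j,\W_j;F_j)$ be a Heegaard splitting of $M_j$ into non-trivial compression bodies.
Suppose that $\partial_-\W_1=S\sqcup T_1$ and $\partial_-\V_2=S\sqcup T_2$, where $T_1$ and $T_2$ may be empty.
Write $\W_1$ and $\V_2$ as products with $1$-handles attached, so that the feet of all these handles project to disjoint disks in $S\sqcup T_1\sqcup T_2$, and collapse the two copies of $S\times I$ onto $S$.
Let $\V$ be the union of $\V_1$, $T_2\times I$ and the $1$-handles of $\V_2$.
Let $\W$ be the union of $\W_2$, $T_1\times I$ and the $1$-handles of $\W_1$.
The Heegaard splitting $(\V,\W;F)$ of $M$ is the \textit{amalgamation}, with \textit{thick levels} $F_1$, $F_2$ and \textit{thin level} $S$.
\end{definition}

Here $F_1$ and $F_2$ have genus at least two.
We fix some notation for an amalgamation.
Let $\ba_0$ and $\bb_0$ be the boundaries of the co-cores of the $1$-handles of $\V_2$ and $\W_1$ respectively.
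They are non-empty, disjoint multicurves in $F$.
After pushing $F_1$ into $\V$ and $F_2$ into $\W$, we can write
$$\V=\A\cup_{F_1}\V_1,\qquad \W=\B\cup_{F_2}\W_2,$$
where $\A$ and $\B$ are compression bodies with plus boundary $F$ and with complete systems $\ba_0$ and $\bb_0$.
Their minus boundaries are $F_1\sqcup T_2$ and $F_2\sqcup T_1$.
Thus $(\A,\B;F)$ is a Heegaard splitting of the region $N=\W_1\cup_S\V_2$ between the thick levels.
We call a compressing disk \textit{inner} if it is a disk of $\V$ with boundary in $\Mer(\A)$ or a disk of $\W$ with boundary in $\Mer(\B)$.

We also need an auxiliary compression body $\C$, which is not a submanifold of $M$.
It is obtained from $F\times I$ by attaching $2$-handles along both $\ba_0$ and $\bb_0$ on the \textit{same} side.
The curves $\bb_0$ form a complete system for $\W_1$ in $F_1$, and the curves $\ba_0$ form one for $\V_2$ in $F_2$.
Attaching the handles in the two possible orders gives
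\begin{equation}\label{equation-C}
\Mer(\C)=\Mer(\A\cup_{F_1}\W_1)=\Mer(\B\cup_{F_2}\V_2).
\end{equation}

The remaining lemmas of this section are standard.

\begin{lemma}\label{lemma-once}
Let $\U$ be a compression body whose plus boundary has genus at least two.
If a curve $c$ meets a meridian $w$ of $\U$ transversely in at most one point, then $c$ is disjoint from some meridian of $\U$.
\end{lemma}

\begin{proof}
If there is one intersection point, the boundary of a regular neighborhood of $c\cup w$ is essential and is a band-sum of two parallel copies of $w$.
\end{proof}

\begin{definition}
Let $\ba$ be a complete system for a compression body $\A$ with $\partial_+\A=F$.
Compressing $F$ along $\ba$ gives a surface $F_\ba$, which we identify with $\partial_-\A$.
Each curve of $\ba$ leaves two disks in $F_\ba$, its \textit{scars}.
A \textit{chord} is a properly embedded arc in a scar.
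A \textit{wave} is an arc $\eta\subset F$ which meets $\ba$ only in its endpoints and has both ends on the same scar.
We call $\eta$ \textit{essential} if the curve $\hat\eta$ formed by $\eta$ and a chord is essential in $F_\ba$.
\end{definition}

Since $F_\ba$ has no sphere components, a curve which misses the scars and bounds a disk in $F_\ba$ containing at least one scar is essential in $F$.
It is therefore a meridian of $\A$.

\begin{lemma}\label{lemma-slide}
Let $\eta$ be an inessential wave with ends on the curve $a$ of $\ba$.
The two arcs into which $\partial\eta$ divides $a$ can be named $\alpha$ and $\beta$ so that the following hold.
\begin{enumerate}
\item Replacing $a$ by $\eta\cup\alpha$ gives a complete system for $\A$.
\item The curve $\eta\cup\beta$ is a meridian of $\A$ or bounds a disk in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be the scar on which $\eta$ ends.
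Pushed off $s$, the two curves formed by $\eta$ and an arc of $a$ bound disks in $F_\ba$.
These disks contain the same scars, except that just one of them contains $s$.
So one of the disks contains exactly one of the two scars of $a$, and we let $\eta\cup\alpha$ be its boundary.
Cutting $\A$ along the disks bounded by $\ba$ and by $\eta\cup\alpha$ gives $\partial_-\A\times I$ and a ball.
Regluing along the disk bounded by $a$ attaches this ball to the product along a disk, which proves (1).
The two possibilities in (2) occur according as the disk bounded by $\eta\cup\beta$ does or does not contain a scar.
\end{proof}

Suppose that $\eta$ is one of the arcs into which $\ba$ cuts a multicurve $\gamma$.
Then $\eta\cup\alpha$ can be pushed off $\eta$ so that it meets $\gamma$ only along the interior of $\alpha$.
In this position the new system meets $\gamma$ in fewer points than $\ba$ does.

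\begin{lemma}\label{lemma-outermost}
Let $H$ be a component of $\partial_-\A$, let $\U$ be a compression body with $\partial_+\U=H$, and let $w\in\Mer(\A\cup_H\U)$ be transverse to $\ba$.
\begin{enumerate}
\item If $w\cap\ba=\emptyset$ and $w\notin\Mer(\A)$, then $w$ lies in $H$ and is a meridian of $\U$.
\item If $w\cap\ba\neq\emptyset$, then at least two arcs of $w-\ba$ are waves $\eta$ with the following property: either $\eta$ is inessential, or $\hat\eta$ lies in $H$ and is a meridian of $\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a disk $D$ bounded by $w$ which meets the disks bounded by $\ba$ only in arcs.
Cutting $\A\cup_H\U$ along the latter disks gives a copy of $\U$ together with $(\partial_-\A-H)\times I$.
An essential curve of $F_\ba$ which bounds a disk in this manifold is a meridian of $\U$.
In (1), apply this to $D$.
In (2), apply it to two outermost subdisks of $D$.
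\end{proof}

\section{The proof of Theorem \ref{theorem-main}}

We begin with the main lemma, which concerns compression bodies only.

\begin{lemma}\label{lemma-key}
Let $\A$ be a non-trivial compression body with $\partial_+\A=F$, and let $H$ be a component of $\partial_-\A$ of genus at least two.
Let $\U_1$ and $\U_2$ be non-trivial compression bodies with plus boundary $H$, and let
$$x\in\Mer(\A\cup_H\U_1)-\Mer(\A),\qquad u\in\Mer(\A\cup_H\U_2)-\Mer(\A).$$
\begin{enumerate}
\item If $d(\U_1,\U_2)\geq2$, then $i(x,u)>0$.
\item If $d(\U_1,\U_2)\geq3$ and $z\subset F$ is a multicurve having $x$ as a component, then $i(a,z)<i(u,z)$ for some $a\in\Mer(\A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), put $z=x$.
For an arc or curve $\gamma$ transverse to $z$, write $\ell(\gamma)=|\gamma\cap z|$.
Isotope $u$ so that $\ell(u)=i(u,z)$.
Among the complete systems for $\A$ in general position with $z$ and $u$, choose $\ba$ so that the pair
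$$(|\ba\cap z|,\ |\ba\cap u|)$$
is lexicographically minimal.

By Lemma \ref{lemma-slide} and the remark after it, no arc of $z-\ba$ is an inessential wave.
So Lemma \ref{lemma-outermost} gives a subset $\omega\subset x$, lying in $H$, and a meridian $x'$ of $\U_1$ such that either $\omega=x'=x$ misses $\ba$, or $\omega$ is a wave and $x'=\hat\omega$.
We want a similar piece of $u$.

\ClaimN{A}{If an arc $\eta$ of $u-\ba$ is an inessential wave, then some $a\in\Mer(\A)$ satisfies $\ell(a)<2\ell(\eta)$.}

\begin{proofN}{Claim A}
Take $\alpha$ and $\beta$ as in Lemma \ref{lemma-slide}.
Replacing $\alpha\cup\beta$ by $\eta\cup\alpha$ gives a complete system which meets $u$ fewer times than $\ba$ does.
By the choice of $\ba$, it must meet $z$ more times, so $\ell(\beta)<\ell(\eta)$.
If $\eta\cup\beta$ bounded a disk in $F$, then replacing $\eta$ by $\beta$ would give a loop homotopic to $u$ which meets $z$ fewer than $i(u,z)$ times.
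This is impossible.
Hence $a=\eta\cup\beta$ is a meridian of $\A$, and $\ell(a)=\ell(\eta)+\ell(\beta)<2\ell(\eta)$.
\end{proofN}

If $u$ meets $\ba$, then one of the two waves given by Lemma \ref{lemma-outermost}, say $\eta$, satisfies $2\ell(\eta)\leq\ell(u)$.
If $\eta$ is inessential, then Claim A gives $a\in\Mer(\A)$ with $\ell(a)<\ell(u)$, and both (1) and (2) follow.
We may therefore assume that there are a subset $\eta\subset u$, lying in $H$, and a meridian $u'$ of $\U_2$ such that one of the following holds.
\begin{enumerate}[(a)]
\item $\eta$ is a wave, $u'=\hat\eta$ and $2\ell(\eta)\leq\ell(u)$.
\item $\eta=u'=u$ misses $\ba$.
\end{enumerate}
All chords are chosen so that any two of them cross at most once.
Then $x'\cap u'$ consists of $\omega\cap\eta$ and at most one other point, and there is no other point in case (b).

If $\ell(u)=0$, then $x'$ and $u'$ meet at most once, so $d(\U_1,\U_2)\leq1$ by Lemma \ref{lemma-once}.
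This proves (1).

Now suppose that $d(\U_1,\U_2)\geq3$.
Then $x'$ and $u'$ fill $H$.
Two filling curves with $k$ intersection points give $\chi(H)\geq1-k$, so $k\geq3$.
Consequently,
\begin{equation}\label{equation-count}
|\omega\cap\eta|\geq2\ \text{ in case (a)},\qquad |\omega\cap\eta|\geq3\ \text{ in case (b)}.
\end{equation}

\ClaimN{B}{A curve $c\subset H$ which meets each of $x'$ and $u'$ transversely in at most one point is inessential.}

\begin{proofN}{Claim B}
By Lemma \ref{lemma-once}, $c$ is disjoint from a meridian of $\U_1$ and from a meridian of $\U_2$.
If $c$ were essential, we would have $d(\U_1,\U_2)\leq2$.
\end{proofN}

Call an arc of $z-\ba$ lying in $H$ \textit{free} if it misses $\eta$, and \textit{blocked} otherwise.
By (\ref{equation-count}), $\omega$ is not a free arc.
The scars in $H$ and the free arcs are the fat vertices and the edges of a graph in $H$.
This graph has a vertex, because $\A$ is connected and non-trivial.
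Let $\Gamma$ be one of its components.

An embedded cycle of $\Gamma$ gives a curve $c$ made of free arcs and chords, with at most one chord in each scar.
Free arcs miss both $\omega$ and $\eta$, so $c$ meets $x'$ and $u'$ only where chords cross.
Hence $c$ meets each of them at most once, and $c$ is inessential by Claim B.
It follows that $\pi_1(\Gamma)\to\pi_1(H)$ is trivial.
Therefore some boundary component $a$ of a thin regular neighborhood of $\Gamma$ bounds a disk in $H$ containing $\Gamma$.
This disk contains a scar and $a$ misses all scars, so $a\in\Mer(\A)$.

The boundary of the neighborhood meets $z$ once for each end of a blocked arc on $\Gamma$, and nowhere else.
If $e$ is the number of these ends, then $\ell(a)\leq e$.
It remains to show that $e<\ell(u)$.

\Case{(a)}
Each blocked arc contains a point of $\eta\cap z$.
The set $\omega$ is a blocked arc or a closed component of $z$, and it contains at least two such points by (\ref{equation-count}).
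So there are at most $\ell(\eta)-1$ blocked arcs, and
$$e\leq2\ell(\eta)-2<\ell(u).$$

\Case{(b)}
To each of the $e$ ends, assign the first point of $u$ that is reached by following the blocked arc from that end.
Suppose that two ends receive the same point.
Then they are the two ends of one arc $\gamma$ which meets $u$ exactly once, and $\gamma\neq\omega$ by (\ref{equation-count}).
Joining the ends of $\gamma$ by an embedded path in $\Gamma$, we get a curve which meets $u'=u$ exactly once and meets $x'$ at most once.
This curve is essential, which contradicts Claim B.

Hence the assignment is injective.
It uses at most two points of $\omega\cap u$, while there are at least three.
So $e<\ell(u)$.

\medskip
In both cases $i(a,z)\leq\ell(a)<i(u,z)$, which proves (2).
\end{proof}

For the rest of this section, $(\V,\W;F)$ is an amalgamation, and $\A$, $\B$, $\C$ and $N$ are as in the paragraphs following Definition \ref{definition-amalgamation}.

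\begin{lemma}\label{lemma-disjoint}
The manifold $N$ is irreducible, and $\Mer(\A)\cap\Mer(\B)=\emptyset$.
\end{lemma}

\begin{proof}
The manifolds $\W_1$ and $\V_2$ are irreducible and $S$ is incompressible in both, so $N$ is irreducible.
Suppose that a curve $c$ lies in $\Mer(\A)\cap\Mer(\B)$.
The two disks bounded by $c$ form a sphere, which bounds a ball in $N$.
Since $c$ is essential, the part of $F$ in this ball has positive genus.
Thus $F$ contains two curves which cross once and are null-homologous in $N$.

On the other hand, $N$ is obtained from $F\times I$ by attaching $2$-handles along $\ba_0$ on one side and along $\bb_0$ on the other.
So the kernel of $H_1(F)\to H_1(N)$ is spanned by the pairwise disjoint curves of $\ba_0\cup\bb_0$.
The intersection form vanishes on this kernel, a contradiction.
\end{proof}

The next two lemmas locate the weak reducing pairs.

\begin{lemma}\label{lemma-two}
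Suppose that $F_1$ and $F_2$ are strongly irreducible.
If one disk of a weak reducing pair for $F$ is inner, then so is the other.
\end{lemma}

\begin{proof}
Let $(x,y)$ be a weak reducing pair.
By symmetry, it suffices to exclude the case $x\notin\Mer(\A)$ and $y\in\Mer(\B)$.
In this case $y$ is a meridian of $\A\cup_{F_1}\W_1$ by (\ref{equation-C}), and $y\notin\Mer(\A)$ by Lemma \ref{lemma-disjoint}.
Lemma \ref{lemma-key}(1), applied with $H=F_1$, $\U_1=\V_1$, $\U_2=\W_1$ and $u=y$, gives $i(x,y)>0$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma-three}
Suppose that $F_1$ and $F_2$ have distance at least three.
Then both disks of every weak reducing pair for $F$ are inner.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{lemma-two} gives a weak reducing pair $(x,y)$ with $x\notin\Mer(\A)$ and $y\notin\Mer(\B)$.
Put $z=x\cup y$, and choose $u\in\Mer(\C)$ so that $i(u,z)$ is as small as possible.

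Suppose that $u\notin\Mer(\A)$.
By (\ref{equation-C}), we can apply Lemma \ref{lemma-key}(2) with $H=F_1$, $\U_1=\V_1$ and $\U_2=\W_1$.
It gives $a\in\Mer(\A)\subset\Mer(\C)$ with $i(a,z)<i(u,z)$, contrary to the choice of $u$.
Hence $u\in\Mer(\A)$.

The same argument, with $(\B,F_2,\W_2,\V_2,y)$ in place of $(\A,F_1,\V_1,\W_1,x)$ and with the same $z$ and $u$, shows that $u\in\Mer(\B)$.
This contradicts Lemma \ref{lemma-disjoint}.
\end{proof}

We now pass to the disk complex, gluing contractible pieces as in \cite{Kim2014}.

\begin{lemma}\label{lemma-contractible}
If both disks of every weak reducing pair for $F$ are inner, then $F$ is irreducible and $\D(F)$ is contractible.
\end{lemma}

\begin{proof}
Two parallel copies of a common meridian of $\V$ and $\W$ would form a weak reducing pair.
That meridian would then lie in $\Mer(\A)\cap\Mer(\B)$, which is empty.
So $F$ is irreducible.

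Let $\D'$ be the subcomplex of $\D(F)$ spanned by the inner disks.
It is the disk complex of the splitting $(\A,\B;F)$ of $N$.
This splitting and the manifold $N$ are irreducible by Lemma \ref{lemma-disjoint}, and the component $F_1$ of $\partial N$ compresses in $\W_1\subset N$.
Hence $\D'$ is contractible by Theorem \ref{theorem-haken}.

If a simplex of $\D(F)$ has vertices on both sides of $F$, then each of its vertices belongs to a weak reducing pair, so the simplex lies in $\D'$.
Therefore
$$\D(F)=\D_\V\cup\D'\cup\D_\W,$$
where $\D_\V\cap\D'=\D_\A$, $\D_\W\cap\D'=\D_\B$ and $\D_\V\cap\D_\W=\emptyset$.
The complexes $\D_\V$, $\D_\W$, $\D_\A$ and $\D_\B$ are contractible by Theorem \ref{theorem-mc}.
A union of two contractible subcomplexes with contractible intersection is contractible.
Applying this first to $\D_\V\cup\D'$ and then to $(\D_\V\cup\D')\cup\D_\W$ finishes the proof.
\end{proof}

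The last lemma recovers the thick and thin levels from $F$.

\begin{lemma}\label{lemma-unique}
Suppose that $(\V,\W;F)$ arises in two ways as an amalgamation of two splittings of distance at least three, with levels $(F_1,S,F_2)$ and $(F_1',S',F_2')$.
Then an isotopy of $M$ takes the first triple to the second.
\end{lemma}

\begin{proof}
We use primes for the objects belonging to the second amalgamation.
Any curve of $\ba_0'$ and any curve of $\bb_0'$ form a weak reducing pair.
So Lemma \ref{lemma-three} gives $\ba_0'\subset\Mer(\A)$ and $\bb_0'\subset\Mer(\B)$, whence $\Mer(\A')\subset\Mer(\A)$ and $\Mer(\B')\subset\Mer(\B)$.
By symmetry these inclusions are equalities.

In an irreducible $3$-manifold, a compression body built on a given boundary component is determined up to isotopy by its meridians (see Section 2 of \cite{Bonahon1983}).
The surface $F_1$ is the only component of $\partial_-\A$ which is compressible in $\V$, and the analogous statements hold for $F_1'$, $F_2$ and $F_2'$.
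Hence, after isotopies in $\V$ and $\W$, we have $F_1=F_1'$ and $F_2=F_2'$, and so $N=N'$.

Since $S$ is incompressible in $N$, the meridians of $\W_1$ are exactly the essential curves of $F_1$ which bound disks in $N$.
The same is true of $\W_1'$.
So $\W_1$ and $\W_1'$ have the same meridians, and an isotopy of $N$ takes $S$ to $S'$.
\end{proof}

We can now prove the result stated in the introduction.

\begin{theorem}\label{theorem-main-a}
Let $(\V,\W;F)$ be an amalgamation of two strongly irreducible Heegaard splittings along a closed, possibly disconnected, surface.
\begin{enumerate}
\item Either the disk complex $\D(F)$ is contractible or $F$ is critical.
\item If both splittings have distance at least three, then $F$ is irreducible, hence unstabilized, and $\D(F)$ is contractible.
Moreover, up to isotopy, $(\V,\W;F)$ is an amalgamation of two splittings of distance at least three in only one way.
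\end{enumerate}
\end{theorem}

\begin{proof}
Divide the compressing disks for $F$ into the inner disks and the others.
A curve of $\ba_0$ and a curve of $\bb_0$ give a weak reducing pair in the first class, and by Lemma \ref{lemma-two} no weak reducing pair has one disk in each class.
If the second class contains a weak reducing pair, then $F$ is critical by Theorem \ref{theorem-critical}.
If it does not, then $\D(F)$ is contractible by Lemma \ref{lemma-contractible}.
This proves (1).
Statement (2) follows from Lemmas \ref{lemma-three}, \ref{lemma-contractible} and \ref{lemma-unique}.
\end{proof}

\appendix

\section{Heegaard splittings of manifolds with compressible boundary}\label{appendix}

Here we prove Theorem \ref{theorem-haken}.
We use Bachman's family of pinched surfaces \cite{Bachman2010}, and we avoid tangencies by Hatcher's device of choosing distinct parallel levels \cite{Hatcher1981}.
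Since the splitting is irreducible, we may regard the vertices of $\D(F)$ as curves in $F$.
A set of vertices spans a simplex exactly when the curves can be made pairwise disjoint.
We must show that $\D(F)$ is non-empty, which will follow from the construction, and that every finite subcomplex $K$ is null-homotopic in $\D(F)$.

Represent the vertices $v$ of $K$ by disks $D_v$ with ball neighborhoods $B_v$ in the interior of $N$, so that $B_v\cap B_w=\emptyset$ whenever $v$ and $w$ are adjacent.
Let $E$ be a compressing disk for $\partial N$, with a product neighborhood $E\times[-1,1]$ so thin that it contains no $B_v$.
For each $v$, choose an isotopy $\varphi_v^t$ of $N$, $0\leq t\leq1$, starting at the identity and supported in $B_v$, such that $\varphi_v^t(D_v)$ misses $E\times[-1,1]$ for $t\geq1/2$.
This is done by shrinking $D_v$ inside $B_v$.

Let $X$ be the set of tuples $\mathbf{t}=(t_v)$, with $t_v\in[0,1]$, whose support is empty or spans a simplex of $K$.
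It is compact and contractible.
The subset $X_1$ on which $\max_v t_v=1$ is identified with $K$ by normalizing the coordinates.
For $\mathbf{t}\in X$, put $\varphi_{\mathbf{t}}=\prod_v\varphi_v^{t_v}$.
The order of the factors is irrelevant, since the non-trivial ones have disjoint supports.

Given $\mathbf{t}$, Sard's theorem gives $s$ such that the disk $\varphi_{\mathbf{t}}^{-1}(E\times\{s\})$ is transverse to $F$.
Some curve of intersection is essential in $F$.
Indeed, otherwise disk swaps would give a compressing disk for $\partial N$ lying in $\A$ or in $\B$, which is impossible.
An essential curve which is innermost on the disk among the essential ones is a meridian of $\A$ or $\B$, again by disk swaps.

Transversality persists under small changes of $\mathbf{t}$ and $s$, and the intersection curves then move by isotopy.
Hence there are an open cover $O_1,\dots,O_m$ of $X$, \textit{distinct} numbers $s_1,\dots,s_m$ and vertices $c_1,\dots,c_m$ of $\D(F)$ with the following property: for every $\mathbf{t}\in O_j$, the vertex $c_j$ is represented by a component of $F\cap\varphi_{\mathbf{t}}^{-1}(E\times\{s_j\})$.
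Distinct levels are disjoint, so the vertices $c_j$ with $\mathbf{t}\in O_j$ span a simplex.
A partition of unity $\{\lambda_j\}$ subordinate to the cover therefore defines a map
$$f\colon X\to\D(F),\qquad f(\mathbf{t})=\sum_j\lambda_j(\mathbf{t})\,c_j.$$

For $\mathbf{t}\in X_1$, let $g(\mathbf{t})\in K$ be the point whose barycentric coordinates are proportional to $\max\{t_v-1/2,0\}$.
The map $g$ is linearly homotopic to the identification $X_1\to K$.
If $t_v>1/2$, then $\varphi_{\mathbf{t}}(D_v)$ misses $E\times[-1,1]$, so $v$ is disjoint from every $c_j$ with $\mathbf{t}\in O_j$.
Thus $f(\mathbf{t})$ and $g(\mathbf{t})$ lie in a common simplex, and $g$ is homotopic to $f|_{X_1}$.
Since $X$ is contractible, $K$ is null-homotopic in $\D(F)$.
By Whitehead's theorem, $\D(F)$ is contractible. \qed

\end{document}
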